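\documentclass[11pt,reqno]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\g}{\gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Moments of the log derivative of zeta]
{A short proof of Ge's theorem on the moments of $\zeta'/\zeta$ near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ge showed that the Riemann Hypothesis and a hypothesis on close tuples of zeta zeros imply an asymptotic formula, conjectured by Bailey, Bettin, Blower, Conrey, Prokhorov, Rubinstein and Snaith, for the $2K$-th moment of $\zeta'/\zeta$ at distance $a/\log T$ from the critical line, as $a\to0^+$. We give a short proof that uses neither primes nor Dirichlet polynomials. From the theory of the zeta-function it needs only the Riemann--von Mangoldt formula and the classical partial fraction approximation to $\zeta'/\zeta$.
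\end{abstract}

\maketitle

\section{Introduction}

The Riemann Hypothesis (RH) is assumed in all that follows. We write the nontrivial zeros of zeta as $\frac12+i\g$, count them with multiplicity, and let $N(T)$ be the number of them with $0<\g<T$. For a positive integer $K$ and $a>0$, put
\begin{align*}
\mathcal I_K(a,T)=\int_T^{2T}\left|\frac{\zeta'}{\zeta}\left(\frac12+\frac{a}{\log T}+it\right)\right|^{2K}dt .
\end{align*}
Goldston, Gonek and Montgomery~\cite{GGM} found that $\mathcal I_1(a,T)\sim T(\log T)^2/(2a)$ when $a=a(T)\to0$, provided that multiple zeros and very close pairs of zeros are rare. For general $K$, a computation with random unitary matrices led Bailey, Bettin, Blower, Conrey, Prokhorov, Rubinstein and Snaith~\cite{Bailey} to predict the main term
\begin{align*}
\mathcal M_K(a,T)=\binom{2K-2}{K-1}\frac{T(\log T)^{2K}}{(2a)^{2K-1}} .
\end{align*}

Ge~\cite{Ge} confirmed the prediction under the following $2K$-tuple Essential Simplicity hypothesis. List the ordinates in $[T,2T]$, with multiplicity, as $\g_1,\dots,\g_n$. Let $N(K,v,T)$ count the tuples of indices $(j_1,\dots,j_{2K})$ such that
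\begin{itemize}
\item the indices are not all equal;
\item the points $\g_{j_1},\dots,\g_{j_{2K}}$ lie in a closed interval of length $v/\log T$.
\end{itemize}
The hypothesis is
\begin{align}\label{ES}\tag{ES $2K$}
\lim_{v\to0^+}\limsup_{T\to\infty}\frac{N(K,v,T)}{N(T)}=0 .
\end{align}
Our aim is a simpler proof of Ge's result.

\begin{thm}[Ge]\label{thm}
If RH and \eqref{ES} hold for a positive integer $K$, then
\begin{align*}
\lim_{a\to0^+}\limsup_{T\to\infty}
\left|\frac{(2a)^{2K-1}}{T(\log T)^{2K}}\,\mathcal I_K(a,T)-\binom{2K-2}{K-1}\right|=0 .
\end{align*}
\end{thm}

In~\cite{Ge} the hypothesis and the conclusion are written as iterated limits. We have spelled out the sense in which the conclusion is proved there: as $a\to0^+$, the upper and lower limits in $T$ both tend to the binomial coefficient. Neither proof concerns convergence in $T$ for a fixed $a$.

We shall in fact show, under RH alone, that
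\begin{align}\label{eq quant}
\left(\frac{\mathcal I_K(a,T)}{\mathcal M_K(a,T)}\right)^{1/(2K)}
=1+O_K\left(a^{1/4}+\frac{N(K,2\sqrt a,T)}{N(T)}+\frac1{\log T}\right)
\end{align}
for large $T$, uniformly in $0<a\le1$. As $N(K,v,T)$ increases with $v$, it follows that \eqref{ES} also gives $\mathcal I_K\sim\mathcal M_K$ whenever $a=a(T)\to0^+$, at any rate.

Like Ge, we separate the zeros very near $t$ from the others, and obtain the binomial coefficient from the contribution of a single zero. Both parts are then treated differently. For the distant zeros, Ge uses an approximation of Radziwi{\l}{\l}~\cite[Lemma~5]{Rad}, which rests on explicit formulas and whose error term contains two Dirichlet polynomials. Their moments are estimated by the majorant principle and a lemma of Soundararajan~\cite{Sound}. (The tail bound of Rodgers~\cite[Theorem~1.3]{Rod}, which controls $\mathcal I_K(a,T)$ for fixed $a$, also goes through sums over primes.) We replace all of this by an inequality valid for any finite sequence of real numbers. It suffices because its right-hand side is exactly what \eqref{ES} controls. For the nearby zeros, Ge divides $[T,2T]$ into three sets and sorts the zeros into isolated ones and clusters. We expand the $2K$-th power once: the diagonal is the main term, and the other terms are counted by $N(K,v,T)$.

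The devices that we combine are old. Comparing a sum over zeros with the same sum further to the right, and bounding the difference by a real part, goes back to Selberg~\cite{Sel}; it is used in~\cite{Rad} and in Ge's work on random matrices~\cite{GeCUE,GeReal}. Restricting the zeros to an interval and then integrating over the whole line is due to Montgomery~\cite{Mon}. Bounding an even moment of an analytic function by that of its real part, through Cauchy's theorem, is M.~Riesz's argument~\cite{Riesz}, which we give in full. Farmer~\cite{Far}, following work of Goldston and Gonek, used Cauchy's theorem to express a third moment of $\zeta'/\zeta$ through the real part, and remarked that this does not appear to work for the fourth moment. For us an inequality is enough, since it is applied only to an error term.

Section~2 contains two propositions and the deduction of \eqref{eq quant} and Theorem~\ref{thm}. The propositions are proved in Sections~3 and~4.

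\section{Propositions and Proof of Theorem~\ref{thm}}

We write $\|\cdot\|$ for the norm of $L^{2K}(\R)$. Implied constants depend on $K$ only. In both propositions $\g_1,\dots,\g_n$ may be any real numbers, with repetitions allowed. For $r>0$, let $E(r)$ be the number of $2K$-tuples of indices, not all equal, whose points $\g_j$ lie in a closed interval of length $2r$.

\begin{prop}\label{prop near}
If $f\in L^{2K}(\R)$ vanishes outside $[-r,r]$, then
\begin{align*}
\int_\R\bigg|\sum_{j=1}^n f(t-\g_j)\bigg|^{2K}dt=\big(n+\eta E(r)\big)\,\|f\|^{2K}
\qquad\text{for some }\eta\in[-1,1].
\end{align*}
\end{prop}

Given $\delta>0$, define
\begin{align*}
k(u)=\frac1{\delta+iu},\qquad
S_r(t)=\sum_{j:\,|t-\g_j|\le r}k(t-\g_j),\qquad
R_r(t)=\sum_{j:\,|t-\g_j|>r}k(t-\g_j).
\end{align*}

\begin{prop}\label{prop far}
If $0<\delta\le r$, then
\begin{align*}
\|R_r\|^{2K}\ll r^{1-2K}\big(n+E(r)\big).
\end{align*}
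\end{prop}

We also need two textbook facts~\cite[Theorems 9.4 and 9.6(A)]{Tit}. The first is
\begin{align}\label{eq RvM}
N(T)=\frac T{2\pi}\log\frac T{2\pi e}+O(\log T),
\end{align}
so that an interval of bounded length at height $\asymp T$ contains $O(\log T)$ ordinates. The second, under RH, reads
\begin{align}\label{eq pf}
\frac{\zeta'}{\zeta}\left(\frac12+\delta+it\right)=\sum_{|t-\g|\le1}k(t-\g)+O(\log T),
\end{align}
uniformly for $t\in[T,2T]$ and $0<\delta\le1$. This sum runs over all ordinates within distance $1$ of $t$.

\medskip
\textit{Proof of Theorem~\ref{thm}.}
Let $T$ be large, let $0<a\le1$, and let $\g_1,\dots,\g_n$ be the ordinates in $[T,2T]$. Put
\begin{align*}
L=\log T,\qquad \delta=\frac aL,\qquad h=\frac{\sqrt a}{L},\qquad
\varepsilon=\frac{E(h)}n,\qquad M=n^{1/(2K)}\|k\| .
\end{align*}
Then $\delta\le h\le1$. By \eqref{eq RvM} we have $n=TL/(2\pi)+O(T)$, and hence $\varepsilon\ll N(K,2\sqrt a,T)/N(T)$. The substitution $u=\delta\tan\phi$ gives
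\begin{align*}
\|k\|^{2K}=\delta^{1-2K}\int_{-\pi/2}^{\pi/2}\cos^{2K-2}\phi\,d\phi
=\frac{2\pi}{(2\delta)^{2K-1}}\binom{2K-2}{K-1}.
\end{align*}
Consequently
\begin{align}\label{eq M}
M^{2K}=\big(1+O(1/L)\big)\mathcal M_K(a,T)\asymp n\delta^{1-2K}\asymp TL^{2K}a^{1-2K}.
\end{align}

Let $Z(t)$ equal $\frac{\zeta'}{\zeta}(\frac12+\delta+it)$ on $[T,2T]$ and $0$ elsewhere, so that $\|Z\|^{2K}=\mathcal I_K(a,T)$. Since $S_1+R_1=S_h+R_h$, we have
\begin{align}\label{eq split}
Z=S_h+R_h-R_1+(Z-S_1).
\end{align}
We take these terms in order.

For $S_h$, apply Proposition~\ref{prop near} to $f=k\mathbf 1_{[-h,h]}$. The truncation removes from $\|k\|^{2K}$ at most $2\int_h^\infty u^{-2K}du\ll\sqrt a\,\|k\|^{2K}$. Thus $\|S_h\|^{2K}=(1+O(\varepsilon+\sqrt a))M^{2K}$. As $|x^{1/(2K)}-1|\le|x-1|$ for $x\ge0$, we get
\begin{align*}
\|S_h\|/M=1+O(\varepsilon+\sqrt a).
\end{align*}

For $R_h$ and $R_1$, apply Proposition~\ref{prop far}. Here $E(1)\ll nL^{2K-1}$, because once the first index of a tuple is chosen there are $O(L)$ choices for each of the others. By \eqref{eq M},
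\begin{align*}
\big(\|R_h\|/M\big)^{2K}\ll(\sqrt a)^{2K-1}(1+\varepsilon),\qquad
\big(\|R_1\|/M\big)^{2K}\ll a^{2K-1}.
\end{align*}
Since $2K-1\ge K$, both $\|R_h\|/M$ and $\|R_1\|/M$ are $O(a^{1/4}+\varepsilon)$.

For $Z-S_1$, formula \eqref{eq pf} shows that, for all real $t$,
\begin{align*}
|Z(t)-S_1(t)|\ll L\,\mathbf 1_{[T,2T]}(t)+\sum_{\min(|\g-T|,\,|\g-2T|)\le1}|k(t-\g)| .
\end{align*}
Indeed, when $t\in[T,2T]$ the last sum covers the terms of \eqref{eq pf} that are missing from $S_1(t)$, and otherwise it covers every term of $S_1(t)$. It has $O(L)$ terms, each of norm $\|k\|$, so
\begin{align*}
\frac{\|Z-S_1\|}{M}\ll\frac{LT^{1/(2K)}+L\|k\|}{M}
\ll a^{1-1/(2K)}+Ln^{-1/(2K)}\ll\sqrt a+\frac1L .
\end{align*}

The triangle inequality in \eqref{eq split} now yields $\|Z\|/M=1+O(a^{1/4}+\varepsilon+1/L)$. In view of \eqref{eq M}, this is \eqref{eq quant}. Letting $T\to\infty$ and then $a\to0^+$, and using \eqref{ES}, we obtain the theorem. \qed

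\section{Proof of Proposition~\ref{prop near}}

Multiplied out, the integral is
\begin{align*}
\sum_{j_1,\dots,j_{2K}}\int_\R\prod_{\ell=1}^{K}f(t-\g_{j_\ell})\,\overline{f(t-\g_{j_{K+\ell}})}\,dt .
\end{align*}
Each of the $n$ terms with $j_1=\dots=j_{2K}$ equals $\|f\|^{2K}$. Any other term vanishes unless its $2K$ points lie in $[t-r,t+r]$ for some $t$. This leaves at most $E(r)$ terms, and by H\"older's inequality each has modulus at most $\|f\|^{2K}$. \qed

\section{Proof of Proposition~\ref{prop far}}

We may suppose that $n\ge1$. Put
\begin{align*}
F(t)=\sum_{j=1}^n\frac1{r+i(t-\g_j)},\qquad
P(t)=\re F(t)=\sum_{j=1}^n\frac r{r^2+(t-\g_j)^2}.
\end{align*}
We bound $R_r$ in terms of $F$, then $F$ in terms of $P$, and finally $P$ by Proposition~\ref{prop near}.

First, for every real $u$,
\begin{align*}
\left|\frac{\mathbf 1_{|u|>r}}{\delta+iu}-\frac1{r+iu}\right|
\le\frac{r}{\max(r,|u|)\,|r+iu|}\le\frac{\sqrt2\,r}{r^2+u^2}.
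\end{align*}
The first inequality is an equality for $|u|\le r$, and for $|u|>r$ it follows from $0\le r-\delta\le r$ and $|\delta+iu|\ge|u|$. Summing over $u=t-\g_j$ gives $|R_r-F|\le\sqrt2\,P$, and so
\begin{align}\label{eq RF}
\|R_r\|\le3\|F\|.
\end{align}

Next comes Riesz's argument. The rational function $F^{2K}$ has its poles at the points $\g_j+ir$ and is $O(|t|^{-2})$ at infinity. Closing the contour in the lower half-plane, we find that $\int_\R F^{2K}dt=0$. Write $iF=|F|e^{i\theta}$ on the real line. Then $P=|F|\sin\theta$ and $\int_\R|F|^{2K}\cos(2K\theta)\,dt=0$. Since $1-\cos(2K\theta)=2\sin^2(K\theta)\le2K^2\sin^2\theta$, H\"older's inequality gives
\begin{align*}
\|F\|^{2K}=\int_\R|F|^{2K}\big(1-\cos(2K\theta)\big)\,dt
\le2K^2\int_\R|F|^{2K-2}P^2\,dt\le2K^2\|F\|^{2K-2}\|P\|^2 .
\end{align*}
As $0<\|F\|<\infty$, we conclude that
\begin{align}\label{eq FP}
\|F\|\le\sqrt2\,K\|P\|.
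\end{align}

Finally, let $\nu(t)=\#\{j:|t-\g_j|\le r\}$. Proposition~\ref{prop near} with $f=\mathbf 1_{[-r,r]}$ shows that $\|\nu\|^{2K}\le2r(n+E(r))$. If the integer $m$ is obtained by rounding $(t-\g_j)/r$ towards zero, then $j$ is counted by $\nu(t-mr)$ and $|t-\g_j|\ge|m|r$. Therefore
\begin{align*}
P(t)\le\frac1r\sum_{m\in\mathbb Z}\frac{\nu(t-mr)}{1+m^2},
\end{align*}
and the triangle inequality gives $\|P\|\ll\|\nu\|/r$. Together with \eqref{eq RF} and \eqref{eq FP}, this proves that
\begin{align*}
\|R_r\|^{2K}\ll r^{-2K}\|\nu\|^{2K}\ll r^{1-2K}\big(n+E(r)\big),
\end{align*}
as required. \qed

\begin{thebibliography}{99}

\bibitem{Bailey}
E.~C. Bailey, S.~Bettin, G.~Blower, J.~B. Conrey, A.~Prokhorov, M.~O. Rubinstein and N.~C. Snaith,
\emph{Mixed moments of characteristic polynomials of random unitary matrices},
J. Math. Phys. \textbf{60} (2019), 083509.

\bibitem{Far}
D.~W. Farmer,
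\emph{Mean values of $\zeta'/\zeta$ and the Gaussian unitary ensemble hypothesis},
Internat. Math. Res. Notices (1995), no.~2, 71--82; arXiv:math/9412220.

\bibitem{Ge}
F.~Ge,
\emph{Mean values of the logarithmic derivative of the Riemann zeta-function near the critical line},
Mathematika \textbf{69} (2023), 562--572; arXiv:2211.08571.

\bibitem{GeCUE}
F.~Ge,
\emph{On the logarithmic derivative of characteristic polynomials for random unitary matrices},
Bull. Lond. Math. Soc. \textbf{56} (2024), 1114--1128.

\bibitem{GeReal}
F.~Ge,
\emph{Real moments of the logarithmic derivative of characteristic polynomials in random matrix ensembles},
arXiv:2304.02153.

\bibitem{GGM}
D.~A. Goldston, S.~M. Gonek and H.~L. Montgomery,
\emph{Mean values of the logarithmic derivative of the Riemann zeta-function with applications to primes in short intervals},
J. Reine Angew. Math. \textbf{537} (2001), 105--126.

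\bibitem{Mon}
H.~L. Montgomery,
\emph{The pair correlation of zeros of the zeta function},
Proc. Sympos. Pure Math. \textbf{24}, Amer. Math. Soc., 1973, 181--193.

\bibitem{Rad}
M.~Radziwi{\l}{\l},
\emph{Gaps between zeros of $\zeta(s)$ and the distribution of zeros of $\zeta'(s)$},
Adv. Math. \textbf{257} (2014), 6--24; arXiv:1301.3232.

\bibitem{Riesz}
M.~Riesz,
\emph{Sur les fonctions conjugu\'ees},
Math. Z. \textbf{27} (1928), 218--244.

\bibitem{Rod}
B.~Rodgers,
\emph{Tail bounds for counts of zeros and eigenvalues, and an application to ratios},
Comment. Math. Helv. \textbf{92} (2017), 311--347; arXiv:1502.05658.

\bibitem{Sel}
A.~Selberg,
\emph{Contributions to the theory of the Riemann zeta-function},
Arch. Math. Naturvid. \textbf{48} (1946), no.~5, 89--155.

\bibitem{Sound}
K.~Soundararajan,
\emph{Moments of the Riemann zeta function},
Ann. of Math. (2) \textbf{170} (2009), 981--993.

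\bibitem{Tit}
E.~C. Titchmarsh,
\emph{The Theory of the Riemann Zeta-Function},
2nd ed., revised by D.~R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
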